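# Simultaneous flow decomposition for decode-forward networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow decomposition theorem of Ponniah and Xie shows that the mutual-information constraints at one node of a decode-forward network can be met causally at that node. We solve the corresponding problem for all nodes at once. We determine exactly the route systems for which the mutual-information constraints suffice on every channel, and for these we construct the scheme in polynomial time. For the remaining route systems we prove a general achievability theorem by a fixed-point argument. Finally, we show that membership in the all-cast region is NP-complete, even with two sources, and that the worst-case delay on the two-way line with $N$ nodes is $2^{\Theta(N)}$ blocks.

## 1. Setting and previous results

We use the schemes of [1]. Fix a discrete memoryless network on a set $\mathcal N$ of $N$ nodes, a product input distribution, and sources $\mathcal S\subseteq\mathcal N$ with rates $R_s\ge0$. Write $R(S)=\sum_{s\in S}R_s$.

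**Routes and delays.** The *route* of $s$ is a sequence of disjoint nonempty sets of nodes, called *levels*, beginning with $\{s\}$. The later levels are its *hops*. A route is a *path* if all its levels are singletons. Write $i<_sj$ if the level of $i$ precedes that of $j$, and $i\le_sj$ if it precedes or equals it. The routes are *all-cast* if each contains every node.

*Delays* are integers $k_{s,i}$ that are constant on levels and strictly increasing along each route, with $k_{s,s}=0$. In block $b$, node $i$ sends a codeword indexed by the messages $m_s(b-k_{s,i})$. Flows that are "equivalent" in [1] are flows with the same routes.

Let $\mathcal S(d)$ be the set of sources whose routes contain $d$, and put

$$\mathcal S_d=\mathcal S(d)\setminus\{d\},\quad F_d(s)=\{i:i<_sd\},\quad F_d(S)=\bigcup_{s\in S}F_d(s),\quad F_d=F_d(\mathcal S_d).$$

Let $h=\sum_d|\mathcal S_d|\le|\mathcal S|(N-1)$. As in [1], we always assume

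$$i\in F_d\ \Longrightarrow\ \mathcal S(i)\subseteq\mathcal S(d).\tag{C2}$$

**Mutual-information constraints.** Let $J_d=\{i:\mathcal S(i)\subseteq\mathcal S(d)\}$ and

$$f_d(A)=I(X_A;Y_d\mid X_{J_d\setminus A})\qquad(A\subseteq J_d).$$

Since the inputs are independent, $f_d$ is monotone and submodular, with $f_d(\emptyset)=0$. The region $\mathcal R_d$ is defined by

$$R(S)<f_d(F_d(S))\qquad(\emptyset\ne S\subseteq\mathcal S_d).\tag{1}$$

In [1] the conditioning set is the slightly smaller set $\bigcup_{i\in J_d}F_i$. Our additional nodes are not upstream of $d$, so they send only messages that $d$ already knows. All results below for prescribed routes hold under either convention, with the same proofs.

**Layerings.** A *layering* at $d$ is a map $\ell:F_d\to\mathbb Z_{\ge0}$. With it, $d$ decodes $m_s(b-t_s)$ at the end of block $b$, where the *decoding delay* is

$$t_s=\min_{i\in F_d(s)}(\ell_i+k_{s,i}).$$

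The nodes attaining this minimum form the virtual flow of $s$. Let $V(S)$ be the union of the virtual flows of the sources in $S$. The layering *achieves* $R$ if, for all nonempty $S\subseteq\mathcal S_d$,

$$R(S)<\sum_{l\ge0}\Big[f_d\big(\{\ell>l\}\cup(V(S)\cap\{\ell=l\})\big)-f_d(\{\ell>l\})\Big].\tag{2}$$

By the chain rule, this is the region $\mathcal R(\mathbf F,\mathbf L_d)$ of [1]. The layering is *causal*, which is condition (C1) of [1], if $t_s<k_{s,d}$ for all $s\in\mathcal S_d$.

Call $R$ **schedulable** if there is one choice of delays for which *every* node has a causal layering achieving $R$. This is what is needed to run the scheme in the network. By submodularity, the right side of (2) is at most $f_d(V(S))$. Hence every schedulable $R$ lies in $\bigcap_d\mathcal R_d$.

**Previous results.**

- Ponniah and Xie [1, Theorem 1], extending the offset encoding of Sankar, Kramer and Mandayam [6], proved the following. For one fixed node $d$ and $R\in\mathcal R_d$, some choice of delays gives $d$ a causal layering achieving $R$.
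- For hierarchical flows, they showed that the constraints (1) suffice at all nodes simultaneously (see [1, 2]). The algorithm of [2] takes time polynomial in $N$ but exponential in $|\mathcal S|$.
- They identified a deadlock in the two-way two-relay channel and gave an achievable region with an additional constraint [3]. They later gave an achievable region for the *two-way line*, in which two sources traverse the same path in opposite directions, and asked for an extension to general multi-source networks [4].
- For all-source all-cast, Xie [5] obtained the region in Theorem 2(b) below using a greedy scheme, without a fixed schedule or an explicit bound on the decoding delay.
- According to [1], the all-cast region is "computable, but at much higher complexity". I know of no earlier classification of that complexity.

## 2. New results

Write $i\prec j$ if $i<_sj$ for some source $s\ne i$, and call such an $s$ a *witness*. A **crossing** is a pair of nodes with $u\prec v\prec u$.

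The **wait-for graph** $W$ has the hops of all routes as its vertices. (The name is borrowed from deadlock detection.) Let $e$ be a hop of route $s$ and $e'$ a hop of route $r$. There is an arc $e\to e'$ if some $d\in e$ satisfies both of the following:

- $e'$ precedes $d$ on route $r$;
- $r=s$ or $e'\not\subseteq F_d(s)$.

**Theorem 1 (when the constraints suffice at all nodes).** The following are equivalent.

(a) $W$ is acyclic.

(b) There is a single choice of delays, all less than $2^h$, that works for every channel, every product input distribution and every $R\in\bigcap_d\mathcal R_d$: each node has a causal layering achieving $R$.

(c) For every channel and product input distribution, the schedulable region is $\bigcap_d\mathcal R_d$.

When (a) holds, the delays and layerings can be found with $\mathrm{poly}(N)$ arithmetic operations and evaluations of the $f_d$.

Condition (a) holds whenever $\prec$ is acyclic. If all routes are paths, it holds if and only if there is no crossing. If there is a crossing, then for some channel $\bigcap_d\mathcal R_d$ contains a rate vector at which no code of any kind can deliver each message to all nodes on its route.

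The exact criterion and the converse for general routes are new, and the running time removes the exponential factor in [2].

The next theorem allows crossings. A *prefix* of a route is the union of its first $l\ge1$ levels. Fix a prefix $P_s$ of each route. A set $U\subseteq\mathcal S_d$ is *blocked at $d$* if there are prefixes $Q_s$ with $P_s\subseteq Q_s\subseteq F_d(s)$, for $s\in U$, such that

$$R(S)\ge f_d(Q(U))-f_d(Q(U\setminus S))\quad\text{for all }S\subseteq U,\tag{3}$$

where $Q(S)=\bigcup_{s\in S}Q_s$. Informally, with only the help of these prefixes, $d$ cannot decode any part of $U$ while treating the rest as noise.

A **deadlock** consists of prefixes $P_s$, not all of them entire routes, and a blocked set $U_d$ (possibly empty) at each node. It must satisfy the following: whenever $P_s$ is not the entire route, $s\in U_d$ for some $d$ in the level following $P_s$.

**Theorem 2 (achievability with crossings).**

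(a) For any routes, if there is no deadlock, then $R$ is schedulable.

(b) Suppose that for every $T\subsetneq\mathcal N$ containing a source, some $d\notin T$ satisfies

$$R(T\cap\mathcal S)<I(X_T;Y_d\mid X_{\mathcal N\setminus T}).$$

Then $R$ is schedulable on some all-cast routes.

In both cases, delays of at most $5^h$ suffice.

The region in (b) is Xie's [5]. What is new there is that a fixed schedule attains it, with a delay bound independent of the channel and of the distance to the boundary.

**Theorem 3 (the exact region).**

(a) If $R$ is schedulable, it is schedulable on the same routes with delays at most $5^h$.

(b) On the two-way line with $N=2n+2$ nodes, there are a channel and a schedulable rate pair for which every schedule has a delay of at least $2^n-1$.

(c) For binary linear deterministic channels with uniform inputs and rational rates, deciding schedulability is NP-complete, even on the two-way line. Deciding whether $R$ is schedulable on *some* all-cast routes is also NP-complete, even with two sources.

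On the two-way line $h=2(N-1)$, so (a) and (b) give a worst-case delay of $2^{\Theta(N)}$.

The conditions in Theorem 2 are claimed only to be sufficient. By Theorem 3(c), unless $\mathrm{NP}=\mathrm{coNP}$, the schedulable region has no exact description in which every failure has a short checkable witness, such as a violated cut. Theorem 3 concerns the schemes of [1], not Shannon capacity.

## 3. A convex potential

Fix $d$ and write $f=f_d$. In this section delays may be real unless stated otherwise. For a real vector $t$ indexed by $\mathcal S_d$, define

$$B_t(x)=\bigcup_{s\in\mathcal S_d}\{i\in F_d(s):t_s-k_{s,i}>x\},$$

$$\Phi(t)=\int_0^\infty f(B_t(x))\,dx,\qquad H(t)=\Phi(t)-\sum_{s}R_st_s.$$

Put

$$\ell_i(t)=\max\Big(0,\ \max_{s:\,i\in F_d(s)}(t_s-k_{s,i})\Big).$$

Then $\Phi(t)=\hat f(\ell(t))$, where $\hat f(\ell)=\int_0^\infty f(\{\ell>x\})\,dx$ is the Lovász extension. On the nonnegative orthant, $\hat f$ is continuous, monotone and positively homogeneous. It is convex because $f$ is submodular [7], and hence it is subadditive. So $H$ is convex in $t$ and jointly continuous in $(k,t)$.

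Let $V_t(S)$ be the set of nodes $i$ such that $i\in F_d(s)$ and $t_s-k_{s,i}=\ell_i(t)$ for some $s\in S$. For small $\varepsilon>0$,

$$\ell(t+\varepsilon\mathbf 1_S)=\ell(t)+\varepsilon\mathbf 1_{V_t(S)}.$$

This is a continuous form of the shift operation of [1]. It gives $\Phi(t+\varepsilon\mathbf 1_S)=\Phi(t)+\varepsilon\rho_t(S)$, where

$$\rho_t(S)=\sum_x\Big[f\big(\{\ell(t)>x\}\cup(V_t(S)\cap\{\ell(t)=x\})\big)-f(\{\ell(t)>x\})\Big]\tag{4}$$

and $x$ ranges over the distinct values of $\ell(t)$. For integer $k$ and $t$, these identities hold for all $\varepsilon\in[0,1]$.

Call $t\ge0$ **good** if $\rho_t(S)>R(S)$ for every nonempty $S\subseteq\mathcal S_d$.

**Lemma 1.** For integer delays, an integer vector $t\ge0$ is the decoding-delay vector of a layering achieving $R$ if and only if it is good.

*Proof.* Suppose $t$ is good, and take $\ell=\ell(t)$. Then $\ell_i+k_{s,i}\ge t_s$ for all $i\in F_d(s)$. Since $\rho_t(\{s\})>0$, the set $V_t(\{s\})$ is nonempty, so equality holds for some $i$. Thus $\ell$ has decoding delays $t$ and $V=V_t$, and the right side of (2) is (4).

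Conversely, let $\ell$ achieve $R$ with decoding delays $t$. Then $\ell\ge\ell(t)$, with equality on $V(S)$, and $V(S)\subseteq V_t(S)$. By submodularity and monotonicity, each term of (2) is at most the term of (4) with $x=l$. ∎

**Lemma 2 (waiting bound).** Let the delays be integers and let $R\in\mathcal R_d$. There is a good integer vector $t$ with

$$t_s\le w_s:=\max_{i\in F_d(s)}k_{s,i}+\sum_{r\in\mathcal S_d\setminus\{s\}}\ \max_{j\in F_d(r)\setminus F_d(s)}k_{r,j}\tag{5}$$

for all $s$, where an empty maximum is $0$. With $K=1+\max_sw_s$, it can be found in $\mathrm{poly}(N,\log K)$ operations.

*Proof.* Among the minimizers of $H$ on the real box $[0,K]^{\mathcal S_d}$, choose $t$ with the largest coordinate sum.

*The bound.* Fix $s$. Denote the first maximum in (5) by $\kappa_s$ and the others by $\kappa_r$. Suppose $t_s>w_s$. Then the intervals $[t_r-\kappa_r,t_r]$, $r\ne s$, have total length less than $t_s-\kappa_s$. Choose $x\in(0,t_s-\kappa_s)$ outside all of them and different from every $t_r-k_{r,i}$. Let $S=\{r:t_r>x\}$, which contains $s$.

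We claim that $B_t(x)=F_d(S)$. Sources outside $S$ contribute nothing to $B_t(x)$. All of $F_d(s)$ lies in $B_t(x)$, because $t_s-\kappa_s>x$. For $r\in S\setminus\{s\}$, the choice of $x$ gives $t_r-\kappa_r>x$, so $F_d(r)\setminus F_d(s)\subseteq B_t(x)$. This proves the claim.

Let $t'=t-\varepsilon\mathbf 1_S$ with $\varepsilon$ small. Then $B_{t'}(y)\subseteq B_t(y)$ for all $y$, and $B_{t'}(y)=B_t(y+\varepsilon)$ for $y\ge x$. Therefore

$$\Phi(t)-\Phi(t')\ge\int_x^{x+\varepsilon}f(B_t(y))\,dy=\varepsilon f(F_d(S))>\varepsilon R(S).$$

This contradicts minimality and proves (5).

*Integrality.* For $0<\theta<1$, the point $t^\theta=\lceil t-\theta\mathbf 1\rceil$ lies in the box, and $B_t(l+\theta)=B_{t^\theta}(l)$ for integers $l$. Also $t=\int_0^1t^\theta d\theta$. Hence $H(t)=\int_0^1H(t^\theta)\,d\theta$, so almost every $t^\theta$ is a minimizer. For small $\theta$ we have $t^\theta=\lceil t\rceil$. The choice of $t$ now gives $t=\lceil t\rceil$.

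*Goodness.* For $S\neq\emptyset$, the point $t+\mathbf 1_S$ lies in the box by (5), and it is not a minimizer. So $\rho_t(S)>R(S)$.

*Computation.* A function $g$ on the integer lattice is $L^\natural$-convex if $(t_0,t)\mapsto g(t-t_0\mathbf 1)$ is submodular. Such a function can be minimized over an integer box of side at most $K$ using a number of operations and evaluations polynomial in the dimension and $\log K$ [8, Section 10.3].

To verify this property, let $C_{(t_0,t)}(l)$ be $F_d$ for $l<t_0$ and $B_t(l)$ for $l\ge t_0$. For integer points $p,q$,

$$C_{p\vee q}(l)=C_p(l)\cup C_q(l),\qquad C_{p\wedge q}(l)\subseteq C_p(l)\cap C_q(l).$$

So $p\mapsto f(C_p(l))$ is submodular. For any integer $L\le t_0$,

$$\sum_{l\ge L}f(C_{(t_0,t)}(l))=(t_0-L)f(F_d)+\Phi(t-t_0\mathbf 1).$$

Thus $\Phi$ and $H$ are $L^\natural$-convex, and in particular submodular. The integer minimizers of $H$ in the box therefore form a lattice, whose greatest element is our $t$. Each coordinate $t_s$ is found by binary search on $c$, testing whether the restriction $t_s\ge c$ changes the minimum. ∎

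Lemma 2 already implies [1, Theorem 1]: keep the delays upstream of $d$, and lengthen the hops into $d$ until $k_{s,d}>w_s$.

A **real schedule** consists of real delays (zero at the source, constant on levels and strictly increasing along routes) and a good vector $t^d$ at every node, with $t^d_s<k_{s,d}$. By Lemma 1, $R$ is schedulable exactly when such a schedule exists with integer entries.

**Lemma 3.** If a real schedule exists, then an integer schedule with all entries at most $5^h$ exists on the same routes.

*Proof.* There are $2h$ nonnegative variables, namely $k_{s,d}$ and $t^d_s$ for $s\in\mathcal S_d$. By (4), goodness at $d$ depends only on the relative order, including ties, of $0$ and the numbers $t^d_s-k_{s,i}$.

Record these orders for the given schedule, together with the route and causality conditions. This gives a system of homogeneous linear equations and strict inequalities. Each has at most four nonzero coefficients, all equal to $\pm1$. After scaling, we may replace each "$>0$" by "$\ge1$".

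The resulting polyhedron is nonempty and lies in the nonnegative orthant, so it has a vertex $z$. This vertex solves a nonsingular subsystem $Az=b$ of order $2h$, where $b$ has entries in $\{0,1\}$. The vector $|\det A|\,z$ also lies in the polyhedron. By Cramer's rule, its entries are, up to sign, determinants of integer matrices whose rows have Euclidean norm at most $\sqrt5$. Hadamard's inequality bounds them by $5^h$. ∎

This proves Theorem 3(a) and the delay bound in Theorem 2.

**Group channels.** All our examples have the following form. Inputs are uniform bit strings. The output $Y_d$ lists, for certain *groups* $G\subseteq J_d$, the bitwise sum modulo 2 of $c_G$ input bits from each member of $G$. No input bit is used twice in $Y_d$. We call $c_G$ the *width* of $G$.

Then $f_d(A)=\sum_{G:\,G\cap A\ne\emptyset}c_G$. Let $k_{s,G}=\min\{k_{s,i}:i\in G\cap F_d(s)\}$, with $\min\emptyset=\infty$. We obtain

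$$\Phi(t)=\sum_Gc_G\max\Big(0,\ \max_s(t_s-k_{s,G})\Big).$$

Say that $s$ is *active* in $G$ if $t_s-k_{s,G}$ attains the outer maximum. Then

$$\rho_t(S)=\text{total width of the groups in which some }s\in S\text{ is active}.\tag{6}$$

## 4. Proof of Theorem 1

### Sufficiency

Assume (a). Process the hops in reverse topological order, and give hop $e$ the delay

$$k(e)=1+\sum_{r\in\mathcal S}\max\{k(e'):e\to e',\ e'\text{ a hop of route }r\},$$

where an empty maximum is $0$. Each hop has an arc to every earlier hop of its own route, so delays increase strictly along routes. By induction, the $a$-th hop processed has delay at most $2^{a-1}$, and there are at most $h$ hops.

Let $e$ be a hop of route $s$, and let $d\in e$. Every nonzero delay appearing in (5) belongs to a hop $e'$ with $e\to e'$. Hence $w_s<k(e)=k_{s,d}$. Lemmas 1 and 2 now give (b) and the running time. Clearly (b) implies (c).

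### Cycles in the wait-for graph

Consider a cycle $e_1\to e_2\to\cdots\to e_1$ in $W$. Let $s_a$ be the source of the route containing the hop $e_a$, and let $d_a\in e_a$ be a node that gives the arc $e_a\to e_{a+1}$. Then

$$d_{a+1}\prec d_a\quad\text{with witness }s_{a+1}.\tag{7}$$

In particular, (a) holds whenever $\prec$ is acyclic.

**Lemma 4.** Suppose $W$ has a cycle and there is no crossing. Then there are distinct sources $x,y,z$ with $x<_zy$, $y<_xz$ and $z<_yx$. Moreover, the level of $x$ on route $z$ contains a node outside $F_y(x)$, and the same holds for the cyclic rotations of $(x,y,z)$.

*Proof.* Let $D$ be the set of nodes $d_a$. It is strongly connected under $\prec$, so by (C2) all its nodes lie on the same routes. Since there is no crossing, every route $r$ through $D$ satisfies

$$i,j\in D,\quad i\prec j,\quad r\ne j\quad\Longrightarrow\quad i\le_rj.\tag{8}$$

Take a shortest $\prec$-cycle in $D$. It has length at least three. Let $x\prec y\prec z$ be consecutive on it, with witnesses $r$ and $r'$. If $r\ne z$, then $x<_ry\le_rz$. If $r'\ne x$, then $x\le_{r'}y<_{r'}z$. Either case gives $x\prec z$ and a shorter cycle. Hence $r=z$ and $r'=x$.

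So any witness of an arc of this cycle equals both the node after the arc and the node before it. The cycle is therefore a triangle $\Theta=\{x,y,z\}$, with $x<_zy$, $y<_xz$, $z<_yx$, and these witnesses are unique.

Let $D'$ be the set of nodes $w\in D\setminus\Theta$ with $w\prec i$ for some $i\in\Theta$. If, say, $w\prec x$, then (8) gives $w\le_zx<_zy$, and so $w\prec y$. Rotating this argument shows that every $w\in D'$ satisfies $w\prec x,y,z$ and $w<_zy$.

Now let $w'\in D$ and $w'\prec w\in D'$. Then $w'\notin\Theta$, as there is no crossing. Also $w'\le_zw<_zy$, so $w'\in D'$. Thus no $\prec$-path in $D$ leads from $\Theta$ to $D'$. Strong connectivity forces $D'=\emptyset$, and then $D=\Theta$.

Choose $a$ with $d_a=y$. By (7), $d_{a+1}=x$ and $d_{a-1}=z$. Uniqueness of witnesses gives $s_{a+1}=z$ and $s_a=x$. These sources differ, so the definition of $W$ gives $e_{a+1}\not\subseteq F_y(x)$. Here $e_{a+1}$ is the level of $x$ on route $z$. The rotations follow in the same way. ∎

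Since $x\in F_y(x)$, the level in Lemma 4 has at least two nodes. So for path routes, absence of crossings implies (a).

### Necessity

Call $(d,s,r,j)$ a *forcing quadruple* if $s,r\in\mathcal S_d$ are distinct, $j\in F_d(r)\setminus F_d(s)$, and $j\ne r$. If $W$ has a cycle, one of the following cases applies.

- There is a crossing, say $u<_sv$ and $v<_ru$ with $s\ne u$ and $r\ne v$. Use the quadruples $(u,s,r,v)$ and $(v,r,s,u)$.
- Lemma 4 applies. Use $(y,x,z,j)$, with $j$ the node supplied by the lemma, and the two corresponding rotated quadruples.

Let each node $i$ send a $4N$-bit string $Z_i$ and one further bit $Z_i'$. For each chosen quadruple, set

$$Y_d=\big(Z_s\oplus Z_r,\ Z_j,\ (Z_i')_{i\in F_d}\big).$$

All other nodes receive all inputs. Give rate $3N$ to each source occurring as $s$ or $r$ in a chosen quadruple, and rate $0$ to the others.

We check (1). At the node $d$ of a quadruple, $s$ and $r$ are the only members of $\mathcal S_d$ with positive rate. If a nonempty $S$ contains zero, one or two of them, then $f_d(F_d(S))$ is at least $1$, $4N$ or $8N$, respectively. At every other node, $f_d(F_d(S))\ge4N|S|$. So $R\in\bigcap_d\mathcal R_d$.

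Let $t$ be good and causal at the node $d$ of a quadruple, and apply (6). The groups other than the wide group $\{j\}$ have total width at most $5N$, whereas $\rho_t(\{s,r\})>6N$. So $s$ or $r$ is active in $\{j\}$. It cannot be $s$, because $j\notin F_d(s)$. Hence $t_r\ge k_{r,j}$.

Next, $\rho_t(\{s\})>3N$ forces $s$ to be active in the group $\{s,r\}$, so $t_s\ge t_r$. By causality,

$$k_{s,d}>k_{r,j}.$$

In the crossing case this gives $k_{s,u}>k_{r,v}>k_{s,u}$. In the other case it gives $k_{x,y}>k_{z,x}>k_{y,z}>k_{x,y}$. Both are impossible, so (c) fails. Thus (c) implies (a), and any crossing rules out all three conditions.

Finally, in the crossing case, the pair $(Y_u,Y_v)$ has entropy at most $5N$ given the inputs of $u$ and $v$, for every joint input distribution. The sources $s,r$ lie outside $\{u,v\}$ and have total rate $6N$. By the cut-set bound, no code delivers both messages to $u$ and $v$. ∎

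## 5. Proof of Theorem 2

We use Kakutani's theorem [9]: a correspondence from a nonempty compact convex subset of Euclidean space to itself has a fixed point if it has a closed graph and nonempty convex values.

### Part (a)

Let $E$ be the set of hops, which we may assume nonempty, and let $\Delta$ be the probability simplex on $E$. For $\delta\in\Delta$, let $k_{s,i}$ be the sum of $\delta_e$ over the hops of route $s$ up to and including the level of $i$. Thus $0\le k_{s,i}\le1$. Let $\bar k_e$ be the delay of the level just before hop $e$.

For $t=(t^d)_d\in\prod_d[0,2]^{\mathcal S_d}$ and a hop $e$ of route $s$, put

$$\lambda_e=\max_{d\in e}\,\max(0,\ t^d_s-\bar k_e).$$

Fix $\eta>0$. Map $(\delta,t)$ to the set of all $(\delta',t')$ such that:

- $\delta'=(\lambda+\eta\mathbf 1)/\|\lambda+\eta\mathbf 1\|_1$;
- for each $d$, the vector $t'^d$ minimizes $\Phi_d(\tau)-\sum_s(R_s+\eta)\tau_s$ over $\tau\in[0,2]^{\mathcal S_d}$, where $\Phi_d$ uses the delays given by $\delta$.

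The values are nonempty and convex, and the graph is closed, by the convexity and joint continuity of $\Phi_d$. So there is a fixed point. At this point

$$\lambda+\eta\mathbf 1=\mu\delta\quad\text{for some }\mu>0.$$

**Case 1: $\mu\le1$ for some $\eta$.** Then $0\le\lambda_e<\delta_e$ for every hop. So delays increase strictly along routes, and $t^d_s<k_{s,d}\le1$. In particular, $t^d$ does not touch the upper boundary of its box. Minimality gives

$$\rho_{t^d}(S)\ge R(S)+\eta|S|>R(S)$$

for nonempty $S$. We have a real schedule, and Lemma 3 applies.

**Case 2: $\mu>1$ for every $\eta$.** Let $\eta\to0$ along a sequence on which the fixed points converge. In the limit, each $t^d$ minimizes $H_d$ on its box, and

$$\lambda=\mu\delta,\qquad\mu\ge1.$$

We show that

$$P_s=\{i:k_{s,i}=0\},\qquad U_d=\{s\in\mathcal S_d:t^d_s>0\}$$

form a deadlock.

Since $\delta\ne0$, some $P_s$ is not its entire route. For any such $s$, the hop $e$ following $P_s$ has $\delta_e>0$. So $\lambda_e>0$, and $s\in U_d$ for some $d\in e$.

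If $d\in P_s\setminus\{s\}$, then the hop $e$ containing $d$ has $\delta_e=\bar k_e=0$. So $\lambda_e=0$ and $t^d_s=0$. Consequently $s\in U_d$ implies $P_s\subseteq F_d(s)$.

It remains to prove (3). Fix $d$, and write $t=t^d$, $U=U_d$ and $\ell=\ell(t)$. For $s\in U$, let

$$Q_s=\{i\in F_d(s):k_{s,i}<t_s\}.$$

This is a prefix containing $P_s$, and $Q(U)=\{\ell>0\}$.

Let $S\subseteq U$ and let $\varepsilon>0$ be small. Replacing $t$ by $t-\varepsilon\mathbf 1_S$ increases no $\ell_i$, and it decreases $\ell_i$ by $\varepsilon$ for $i\in Q(U)\setminus Q(U\setminus S)$. Thus

$$\ell(t-\varepsilon\mathbf 1_S)\le\big(\ell-\varepsilon\mathbf 1_{Q(U)}\big)+\varepsilon\mathbf 1_{Q(U\setminus S)}.$$

Since $Q(U)$ is the support of $\ell$, we have $\hat f_d(\ell-\varepsilon\mathbf 1_{Q(U)})=\hat f_d(\ell)-\varepsilon f_d(Q(U))$. Monotonicity and subadditivity of $\hat f_d$ give

$$0\le H_d(t-\varepsilon\mathbf 1_S)-H_d(t)\le\varepsilon\big[R(S)-f_d(Q(U))+f_d(Q(U\setminus S))\big].$$

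This is (3). So Case 2 produces a deadlock, which proves (a).

### Part (b)

Run the same argument without prescribing routes. Let $E$ be the set of pairs $(s,d)$ with $s\in\mathcal S$ and $d\ne s$, and put

$$k_{s,s}=0,\qquad k_{s,d}=\delta_{(s,d)},\qquad\lambda_{(s,d)}=t^d_s.$$

Define $\Phi_d$ with $\mathcal S_d=\mathcal S\setminus\{d\}$, $J_d=\mathcal N$, and $\mathcal N\setminus\{d\}$ in place of each $F_d(s)$.

In Case 1, define route $s$ by sorting all nodes by $k_{s,i}$, with ties forming levels. A node $i$ that does not precede $d$ on this route has $t^d_s-k_{s,i}<0$. Deleting these terms does not change $\Phi_d$ near $t^d$. So we have a real schedule on these all-cast routes.

In Case 2, we have $t^d_s=\mu k_{s,d}$, so $U_d=\{s:k_{s,d}>0\}$. Choose an inclusion-maximal set $U$ among the $U_d$. It is nonempty because $\delta\neq0$. By maximality,

$$T:=\{i:U_i\ne U\}=\{i:k_{s,i}=0\text{ for some }s\in U\}.$$

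Hence $U\subseteq T\subsetneq\mathcal N$. Every $d\notin T$ has $U_d=U$, and its set $Q(U)$ contains $T$. Inequality (3) with $S=U$ gives

$$R(T\cap\mathcal S)\ge R(U)\ge f_d(Q(U))\ge f_d(T)=I(X_T;Y_d\mid X_{\mathcal N\setminus T})$$

for every $d\notin T$. This contradicts the hypothesis. ∎

## 6. Proof of Theorem 3

Part (a) is Lemma 3. The constructions below have two sources $\alpha,\beta$ and all-cast routes. Write

$$p_i=k_{\alpha,i},\qquad q_i=k_{\beta,i},\qquad p_G=\min_{i\in G}p_i,\qquad q_G=\min_{i\in G}q_i.$$

For a causal $t$ at $d$, every node $i\notin F_d(s)$ has $t_s-k_{s,i}<0$, so including such nodes in the minima does not affect activity. Hence, at a non-source node, $\alpha$ is active in $G$ exactly when

$$t_\alpha-p_G\ge\max(0,\ t_\beta-q_G),$$

and symmetrically for $\beta$.

### Part (b): exponential delay

Take the line $\alpha,a_1,\dots,a_n,b_n,\dots,b_1,\beta$, with rates $R_\alpha=R_\beta=3/4$. All groups have width one.

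Each source hears the other source. The nodes $a_1$ and $b_1$ have groups $\{\alpha\}$ and $\{\beta\}$. At these four nodes, $t=0$ is good. For $g\ge2$:

- $a_g$ has groups $\{a_{g-1},\beta\}$ and $\{b_{g-1}\}$;
- $b_g$ has groups $\{b_{g-1},\alpha\}$ and $\{a_{g-1}\}$.

At $a_g$, the source $\alpha$ cannot be active in the second group. By (6), a causal $t$ is therefore good exactly when $\alpha$ is active in the first group and $\beta$ in the second. This means

$$t_\beta\ge q_{b_{g-1}},\qquad t_\alpha\ge p_{a_{g-1}}+t_\beta.$$

Such a causal vector exists exactly when $p_{a_g}>p_{a_{g-1}}+q_{b_{g-1}}$. Symmetrically, the condition at $b_g$ is $q_{b_g}>p_{a_{g-1}}+q_{b_{g-1}}$.

These conditions can be met recursively, so the rate pair is schedulable. For integer delays they force $p_{a_g},q_{b_g}\ge2^g-1$, by induction on $g$. ∎

### Part (c): membership in NP

Guess an integer schedule, and also the routes if they are not prescribed. By Lemma 3, $O(h)$ bits per entry suffice.

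For a linear deterministic channel with uniform inputs, $f_d(A)$ is a difference of two matrix ranks. So (4) can be evaluated in polynomial time. The function

$$S\mapsto\rho_t(S)-R(S)=H(t+\mathbf 1_S)-H(t)$$

is submodular, by the proof of Lemma 2. Submodular set functions can be minimized in polynomial time [10]. Minimizing over the sets containing $s$, for each $s$ in turn, checks goodness.

### Part (c): hardness

BETWEENNESS is NP-complete [11]. Given triples $(x,y,w)$ of distinct elements of $\{1,\dots,n\}$, it asks for a linear order in which $y$ lies between $x$ and $w$ for every triple. Equivalently, it asks for real numbers $z_1,\dots,z_n$ with

$$\min(z_x,z_w)<z_y<\max(z_x,z_w)$$

for every triple, since ties can be removed by a small perturbation. This is a system

$$\min_{y\in A_g}z_y<\max_{y\in B_g}z_y\qquad(g=1,\dots,m),\tag{9}$$

where each $A_g$ and $B_g$ has one or two elements. By repeating constraints, assume $m\ge3$.

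Take the line

$$\alpha,\ a_1,\dots,a_n,\ u_1,\dots,u_m,\ v_m,\dots,v_1,\ b_n,\dots,b_1,\ \beta.$$

Each input has $m$ bits, and $R_\alpha=R_\beta=m-\tfrac12$. Put $G_y=\{a_y,b_y\}$. The groups are as follows.

| Receiver | Groups and widths |
|---|---|
| $a_y,\ b_y$ | $\{\alpha\}$ and $\{\beta\}$, each of width $m$ |
| $u_g$ | $\{\alpha\}$ of width $m-1$; $\{v_g\}$ of width $m$; $G_y$ of width $1$ for each $y\in A_g$ |
| $v_g$ | $\{\beta\}$ of width $m-1$; $\{u_g\}$ of width $m$; $G_y$ of width $1$ for each $y\in B_g$ |
| $\alpha$ | $\{u_g\}$ of width $1$ for each $g$ |
| $\beta$ | $\{\alpha\}$ of width $m$ |

The channel matrices have polynomial size. The following two claims prove hardness of both problems.

**Claim 1. If (9) is solvable, then $R$ is schedulable on the line.**

Translate and scale a solution so that $0<z_y<1$ for all $y$. Choose $\zeta_g$ strictly between the two sides of constraint $g$. Set

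$$p_{a_y}=y+z_y,\qquad q_{b_y}=y,\qquad p_{u_g}=n+g+\zeta_g,\qquad q_{v_g}=n+g.$$

Extend $p$ and $q$ so that they increase strictly along the rest of their routes. Then $p_{G_y}=y+z_y$ and $q_{G_y}=y$.

At $a_y$, $b_y$ and $\beta$, the vector $t=0$ is good and causal. At $\alpha$, the value $t_\beta=\max_gq_{u_g}$ is good and causal.

At $u_g$, choose $y\in A_g$ with $z_y<\zeta_g$, and take

$$(t_\alpha,t_\beta)=(n+g+z_y,\ n+g).$$

This vector is causal. The source $\alpha$ is active in $\{\alpha\}$, the source $\beta$ is active in $\{v_g\}$, and both are active in $G_y$.

At $v_g$, choose $y\in B_g$ with $z_y>\zeta_g$, and take

$$(t_\alpha,t_\beta)=(n+g+\zeta_g,\ n+g+\zeta_g-z_y).$$

This vector is also causal. The source $\alpha$ is active in $\{u_g\}$, the source $\beta$ is active in $\{\beta\}$, and both are active in $G_y$.

In both cases, (6) gives at least $m$ for each single source and at least $2m$ for the pair. So the vectors are good. We have a real schedule, and Lemma 3 proves the claim.

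**Claim 2. If $R$ is schedulable on any all-cast routes, then (9) is solvable.**

Given a schedule, put $z_y=p_{G_y}-q_{G_y}$. Fix $g$, write $u=u_g$ and $v=v_g$, and let $t$ and $t'$ be the good causal vectors at $u$ and $v$. We apply (6) five times.

1. At node $\alpha$, the source $\beta$ must be active in all $m$ groups. By causality, $q_u<q_\alpha$.

2. At $u$, we have $t_\beta<q_u<q_\alpha$, so $\beta$ is not active in $\{\alpha\}$. The groups $G_y$ have total width at most $2<R_\beta$. So $\beta$ is active in $\{v\}$, and $q_v\le t_\beta<q_u$.

3. At $v$, the groups other than $\{u\}$ have total width at most $m+1\le R_\alpha+R_\beta$. So some source is active in $\{u\}$. It is not $\beta$, because $t'_\beta<q_v<q_u$. Hence $p_u\le t'_\alpha<p_v$.

4. At $u$, we have $t_\alpha<p_u<p_v$, so $\alpha$ is not active in $\{v\}$. Since $m-1<R_\alpha$, it is active in some $G_y$ with $y\in A_g$. Therefore $z_y\le t_\alpha-t_\beta<p_u-q_v$.

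5. At $v$, the source $\beta$ is not active in $\{u\}$. Since $m-1<R_\beta$, it is active in some $G_{y'}$ with $y'\in B_g$. Therefore $z_{y'}\ge t'_\alpha-t'_\beta>p_u-q_v$.

Steps 4 and 5 give $z_y<z_{y'}$, which is constraint $g$ of (9). This proves Claim 2 and completes the proof of Theorem 3. ∎
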